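\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\title{On the whole lower tail of the largest real eigenvalue\\ for the real Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_N(a)$ be the probability that an $N\times N$ matrix with independent $N(0,1)$ entries has no real eigenvalue larger than $a$. We find the large-$N$ asymptotics of $P_N(a)$, including the pre-factor, uniformly in $a\in\R$ and for both parities of $N$. In particular, for even $N$ the probability that the matrix has no real eigenvalues at all is
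\[
\exp\Big(-\frac{\zeta(3/2)}{\sqrt{2\pi}}\sqrt N+C_b+O(N^{-1/2})\Big),
\]
where $C_b\approx0.0627$ is the Derrida--Zeitak constant. This confirms a numerical observation of Kanzieper, Poplavskyi, Timm, Tribe and Zaboronski.

We also express the limiting law $F(t)=\lim_N P_N(\sqrt N+t)$ as an explicit series of exponentials, convergent for every $t<0$. The first term is the known left tail. The relative correction to it oscillates, with amplitude of exact order $e^{-\sqrt{2\pi}|t|}$.
\end{abstract}

\section{Introduction and the main results}\label{sec1}

A matrix from the real Ginibre ensemble, that is an $N\times N$ matrix with independent $N(0,1)$ entries, has of order $\sqrt N$ real eigenvalues. They form a Pfaffian point process \cite{FN,BS} which fills the interval $(-\sqrt N,\sqrt N)$. The largest of them has fluctuations of order one. Its limiting law is not of Tracy--Widom type, and it also governs the rightmost particle in a system of annihilating Brownian motions \cite{GPTZ}. This paper is about the lower tail of the largest real eigenvalue, both in the limit and at finite $N$. We write
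\[
P_N(a)=\pr[\text{no real eigenvalue exceeds }a],\qquad \kappa=\frac{\zeta(3/2)}{2\sqrt{2\pi}}.
\]

Rider and Sinclair \cite{RS} showed that $P_N(\sqrt N+t)$ has a limit $F(t)$. Poplavskyi, Tribe and Zaboronski \cite{PTZ} corrected their formula, interpreted it in terms of a Gaussian random walk, and proved that $\log F(t)=\kappa t+O(1)$ as $t\to-\infty$. Baik and Bothner \cite{BB1,BB2} related $F$ to the Zakharov--Shabat system and to a Hankel determinant. FitzGerald, Tribe and Zaboronski \cite{FTZ1} computed the constant term, with an error $o(|t|^{-1+\delta})$ for every $\delta>0$; see \cite{FTZ2} for generalisations.

The next theorem collects what we need from these papers. Let $g(x)=\pi^{-1/2}e^{-x^2}$, let $\chi_t$ be the indicator of $(t,\infty)$, and let $T$ be the operator with kernel $T(x,y)=\int_0^\infty g(x+z)g(y+z)\,dz$. For a function $h$, let $\Hk_t[h]$ be the operator on $L^2(0,\infty)$ with kernel $h(x+y+t)$.

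\begin{thm}[\cite{RS,PTZ,BB1,BB2,FTZ1}]\label{thm:known}
The limit $F(t)=\lim_{N\to\infty}P_N(\sqrt N+t)$ exists, and
\begin{equation}\label{eq:known1}
F(t)=\sqrt{\det(I-T\chi_t)\,\Gamma_t}=\det(I-\Hk_t[g]),
\end{equation}
where
\begin{equation}\label{eq:known2}
\Gamma_t=\int_{-\infty}^t\big((I-T\chi_t)^{-1}g\big)(x)\,dx
=1-\int_{-\infty}^t\big((I-T\chi_t)^{-1}T\big)(x,t)\,dx .
\end{equation}
As $t\to-\infty$, $\log F(t)=\kappa t+C_e+o(1)$, where
\[
C_e=\frac12\log2+\frac1{4\pi}\sum_{m=1}^\infty\frac1m\Big(-\pi+\sum_{j=1}^{m-1}\frac1{\sqrt{j(m-j)}}\Big).
\]
\end{thm}

Our first result replaces the asymptotic formula by an identity. For a non-zero integer $j$ put
\[
\mu_j=\sqrt{2\pi|j|}\,(1+i\sgn j),\qquad
\alpha_j=\frac{(-1)^j}{8\pi i j}\exp\Big(-\sum_{m=1}^\infty\frac1m\erfc\big(\mu_j\sqrt{m/2}\big)\Big).
\]

\begin{thm}\label{thm:series}
For every $t<0$,
\begin{equation}\label{eq:series}
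F(t)=e^{\kappa t+C_e}\sum_{J}\ \prod_{j\in J}\alpha_je^{\mu_jt}\prod_{\substack{j,l\in J\\ j<l}}\Big(\frac{\mu_j-\mu_l}{\mu_j+\mu_l}\Big)^2 .
\end{equation}
The sum runs over the finite subsets $J$ of $\mathbb Z\setminus\{0\}$, including the empty set, and converges absolutely. In particular, as $t\to-\infty$,
\begin{equation}\label{eq:first}
F(t)=e^{\kappa t+C_e}\Big(1+2\operatorname{Re}\big(\alpha_1e^{(1+i)\sqrt{2\pi}\,t}\big)+O\big(e^{-2\sqrt\pi|t|}\big)\Big),\qquad\alpha_1\neq0 .
\end{equation}
\end{thm}

Minakov's preprint \cite{Min} states that the relative error in the left tail is $O(e^{-C|t|})$ for every $C$. By (\ref{eq:first}), this is true exactly when $C\le\sqrt{2\pi}$. The discrepancy comes from the non-real zeros of $1-e^{-k^2/2}$, which are not taken into account in \cite{Min}.

For annihilating Brownian motions with the step initial condition, the rightmost particle at time $s$ lies to the left of $x$ with probability $F(x/\sqrt{4s})$, see \cite{GPTZ,PTZ}. So (\ref{eq:series}) gives its law on the whole negative half-line.

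All of the above describes $P_N(a)$ only when $a-\sqrt N$ stays bounded. For large deviations of the largest real eigenvalue to the right of the edge, see \cite{XZ,BLO}. To the left, the only case we know to have been treated is $a=-\infty$. For even $N$, $P_N(-\infty)$ is the probability $p_{N,0}$ that there are no real eigenvalues, and Kanzieper, Poplavskyi, Timm, Tribe and Zaboronski \cite{KPTTZ} proved that $\log p_{N,0}=-2\kappa\sqrt N+o(\sqrt N)$. (For other atypical numbers of real eigenvalues at the same logarithmic precision, see \cite{BJLS}.) They also fitted the next term numerically and obtained $0.06268$. This is close to the constant
\[
C_b=C_e+\tfrac12\log2\approx0.0627
\]
in the bulk gap probability \cite{DZ,For,FTZ1}, a coincidence which they left unexplained.

Our main result covers all values of $a$. To state it, let $(B_k)_{k\ge0}$ be the random walk with $N(0,1/2)$ increments. For $B_0=0$, define
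\[
p(u)=\pr\big[\,B\le-u\text{ at an odd time before }B\le0\text{ at a positive even time}\,\big].
\]
The function $p$ is non-increasing, with values in $(0,1)$. Next, choose an integer $m\ge1$ with probability $m^{-3/2}/\zeta(3/2)$, condition the walk on $B_{2m}=B_0$, and set
\[
Y=\min_{0\le k<m}B_{2k}-\min_{0\le k<m}B_{2k+1}.
\]

\begin{thm}\label{thm:main}
Write $u=a+\sqrt N$. As $N\to\infty$, uniformly in $a\in\R$,
\begin{equation}\label{eq:main}
P_N(a)=F(a-\sqrt N)\;e^{\kappa\,\E(Y-u)_+}\Big(\sqrt{1+(-1)^Np(u)}+O(N^{-1/2})\Big).
\end{equation}
If $N$ is odd then also, uniformly in $u\le-1$,
\begin{equation}\label{eq:odd}
P_N(a)=\frac12\,e^{C_b-2\kappa\sqrt N}\,\pr\big[\|\xi\|>|a|\big]\Big(1+O\big(|u|^{-1}+N^{-1/2}\big)\Big),
\end{equation}
where $\xi$ is a standard Gaussian vector in $\R^N$.
\end{thm}

The square root in (\ref{eq:main}) is bounded away from zero unless $N$ is odd and $u\to-\infty$, and then (\ref{eq:odd}) applies. The theorem therefore gives $P_N(a_N)$ up to a factor $1+o(1)$ for every sequence $(a_N)$. Two special cases are worth recording.

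\begin{cor}\label{cor}
Uniformly for $|a|\le\sqrt N-\frac12\log N$,
\[
P_N(a)=e^{C_e-\kappa(\sqrt N-a)}\big(1+O(N^{-1/2})\big).
\]
For even $N$,
\[
p_{N,0}=e^{C_b-2\kappa\sqrt N}\big(1+O(N^{-1/2})\big).
\]
\end{cor}

Thus the left tail of the limiting law remains correct, with the same constant, across the entire spectrum. Parity is felt only at the far edge, where for even $N$ it produces the factor $\sqrt2=e^{C_b-C_e}$.

Section \ref{sec2} contains the proof of Theorem \ref{thm:series}. In Section \ref{sec3} we derive exact formulae for two consecutive matrix sizes. In Section \ref{sec4} we compare them with random walk expectations, in the spirit of \cite{PTZ}, and prove Theorem \ref{thm:main} and Corollary \ref{cor}. The technical lemmas are proved in the Appendix.

\section{The proof of Theorem \ref{thm:series}}\label{sec2}

We pass from the right Marchenko equation to the left one. This step is classical in inverse scattering \cite{DT}, and the left reflection coefficient for the present problem appears in \cite{Min}. The outcome, formula (\ref{eq:BO}), is a relative of the Borodin--Okounkov identity \cite{BO,BC}.

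Let $\hat h(k)=\int h(x)e^{ikx}dx$, and let $\mathbb H_\pm$ be the images of $L^2(\R_\pm)$ under this transform.

\begin{lemma}\label{lem:march}
Let $h$ be a real Schwartz function with $|\hat h|<1$ almost everywhere, and let $t\in\R$. There is a unique $\Phi\in1+\mathbb H_+$ such that
\[
\Psi(-k):=\Phi(k)-\hat h(k)e^{-ikt}\Phi(-k)\in1+\mathbb H_- .
\]
Both $\Phi-1$ and $\Psi-1$ are transforms of Schwartz functions restricted to $\R_+$. As $k\to\pm\infty$,
\[
\Phi(k)=1+\frac{2i}{k}\,\partial_t\log\det(I-\Hk_t[h])+O(k^{-2}).
\]
\end{lemma}

Let $(S_m)$ be the random walk with $N(0,1)$ increments started at zero, let $Z$ be its first positive value, and put $\psi(k)=1-\E e^{ikZ}$. The Wiener--Hopf factorisation \cite[Chapter XVIII]{Fel} says that
\begin{equation}\label{eq:WH}
\psi(k)\psi(-k)=1-e^{-k^2/2},\qquad
\log\psi(k)=-\sum_{m\ge1}\frac1m\E\big[e^{ikS_m};S_m>0\big]\quad(\operatorname{Im}k>0).
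\end{equation}
On $\R_+$, the density of $Z$ is the convolution of the $N(0,1)$ density with a renewal measure on $(-\infty,0]$. So it is smooth, and all its derivatives have Gaussian decay. Its value at $0$ is $2\kappa$, see \cite{PTZ} or Lemma \ref{lem:cycle} below. Hence $\psi$ is entire, its derivatives are bounded on $\R$, and in the closed upper half-plane
\begin{equation}\label{eq:psi}
|\psi|\le2,\qquad\psi(k)=1-\frac{2i\kappa}{k}+O(k^{-2}).
\end{equation}
Its only zero there is a simple zero at $k=0$. Consequently
\[
\hat h(k)=-e^{-k^2/4}\,\frac{\psi(-k)}{\psi(k)}=-\frac{\psi(-k)^2}{2\sinh(k^2/4)}
\]
defines a real Schwartz function $h$, with $|\hat h(k)|=e^{-k^2/4}$ on $\R$.

Let $\Phi,\Psi$ be given by Lemma \ref{lem:march} for the pair $(g,t)$. Since $\hat g(k)=e^{-k^2/4}$, we have $\Psi(0)=0$. Therefore $\tilde\Phi=\Psi/\psi$ belongs to $1+\mathbb H_+$. By the definition of $\Psi$ and (\ref{eq:WH}),
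\[
\tilde\Phi(k)-\hat h(k)e^{ikt}\tilde\Phi(-k)
=\frac{\Psi(k)+\hat g(k)e^{ikt}\Psi(-k)}{\psi(k)}
=\frac{(1-e^{-k^2/2})\Phi(-k)}{\psi(k)}=\psi(-k)\Phi(-k).
\]
The right hand side lies in $1+\mathbb H_-$, so $\tilde\Phi$ is the function given by Lemma \ref{lem:march} for the pair $(h,-t)$.

For large real $k$, $\Psi(k)=\Phi(-k)+O(e^{-k^2/4})$. Comparing the coefficients of $1/k$ in $\tilde\Phi=\Psi/\psi$, and using (\ref{eq:known1}) and (\ref{eq:psi}), we get
\[
\partial_s\log\det(I-\Hk_s[h])\big|_{s=-t}=\kappa-(\log F)'(t).
\]
The determinant tends to $1$ as $s\to\infty$, so Theorem \ref{thm:known} fixes the constant of integration:
\begin{equation}\label{eq:BO}
F(t)=e^{\kappa t+C_e}\det(I-\Hk_{-t}[h]),\qquad t\in\R .
\end{equation}

It remains to compute $h(x)=\frac1{2\pi}\int e^{-ikx}\hat h(k)\,dk$ for $x>0$. Close the contour in the lower half-plane along the semicircles $|k|^2=4\pi(l+\frac12)$, $l\to\infty$. On them $\hat h$ is uniformly bounded. Moreover $\hat h=O(e^{-|k|^2/8})$ within an angle $\pi/8$ of the real axis, and $e^{-ikx}$ is exponentially small on the rest of the arc. So the arcs do not contribute.

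The poles are at $k=-i\mu_j$, where $\mu_j^2=4\pi ij$ and $\cosh(k^2/4)=(-1)^j$. Also
\[
\E[e^{-\mu S_m};S_m>0]=\tfrac12e^{m\mu^2/2}\erfc\big(\mu\sqrt{m/2}\big),
\]
so (\ref{eq:WH}) gives $(-1)^j\psi(i\mu_j)^2=2\mu_j^2\alpha_j$. The residue theorem now yields
\[
h(x)=-\sum_{j\ne0}2\mu_j\alpha_je^{-\mu_jx},\qquad x>0,
\]
and $\alpha_j=O(1/|j|)$ by (\ref{eq:psi}).

For $t<0$ this exhibits $-\Hk_{-t}[h]$ as a sum of rank one operators, convergent in trace norm. Therefore
\[
\det(I-\Hk_{-t}[h])=\sum_J\det\Big[\frac{2\mu_j\alpha_je^{\mu_jt}}{\mu_j+\mu_l}\Big]_{j,l\in J},
\]
and Cauchy's determinant formula turns this into (\ref{eq:series}). Since $\arg\mu_j=\pm\pi/4$, we have $|\mu_j-\mu_l|\le|\mu_j+\mu_l|$. The series is thus dominated by $\prod_j(1+|\alpha_je^{\mu_jt}|)<\infty$. Keeping the terms $J=\emptyset,\{1\},\{-1\}$ gives (\ref{eq:first}). Theorem \ref{thm:series} is proved.

The series can be differentiated term by term, so
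\begin{equation}\label{eq:Fder}
(\log F)'(t)=\kappa+O(e^{-|t|})\qquad(t\to-\infty).
\end{equation}

\section{Exact formulae for consecutive matrix sizes}\label{sec3}

Let $\phi_k(x)=(\sqrt{2\pi}\,k!)^{-1/2}x^ke^{-x^2/2}$ and $V_n=\operatorname{span}(\phi_0,\dots,\phi_{n-1})$. Let $\langle\cdot,\cdot\rangle$ be the inner product on $\bigcup_nV_n$ in which the $\phi_k$ are orthonormal. Differentiation is skew-symmetric for this inner product, because
\begin{equation}\label{eq:phi}
\phi_k'=\sqrt k\,\phi_{k-1}-\sqrt{k+1}\,\phi_{k+1}.
\end{equation}
From now on $\chi=\chi_a$ and $\Lambda(f)=\int_{-\infty}^af$. We start from the following known Pfaffian formula.

\begin{thm}[Sinclair \cite{Sin}, Forrester and Nagao \cite{FN}]\label{thm:pf}
There is a skew-symmetric form $\beta_{\mathbb C}$, independent of $N$ and $a$, with the following properties. Put
\[
\beta_a(f,h)=\beta_{\mathbb C}(f,h)+\frac12\iint_{x,y<a}\sgn(y-x)f(x)h(y)\,dx\,dy .
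\]
Up to a factor depending only on $N$, $P_N(a)$ is the Pfaffian of $[\beta_a(\phi_j,\phi_k)]_{0\le j,k<N}$ if $N$ is even, and the Pfaffian of this matrix bordered by $(\Lambda(\phi_j))_{0\le j<N}$ if $N$ is odd. The form $\beta_\infty$ vanishes on pairs of functions of equal parity, and $\beta_\infty(\phi_{2j}',\phi_{2k})=\delta_{jk}$.
\end{thm}

It follows that $\beta_\infty(f',h)=\langle f,h\rangle$ for all $f,h$. This is clear unless both functions are odd. In that case $h=w'$ with $w$ even, and $\beta_\infty(f',w')=-\langle w,f'\rangle=\langle f,h\rangle$. Integrating over $x$ in the definition of $\beta_a$, we obtain
\begin{equation}\label{eq:betaQ}
\beta_a(f',h)=Q(f,h)-\tfrac12f(a)\Lambda(h),\qquad Q(f,h):=\langle f,h\rangle-\int_a^\infty fh .
\end{equation}

Fix an \emph{odd} $n$. Let $T_n(x,y)=\sum_{k<n}\phi_k(x)\phi_k(y)$ and $K(x,y)=(2\pi)^{-1/2}e^{-(x-y)^2/2}$. As operators, $0\le T_n\le K$, and the symbol of $K$ is less than $1$ almost everywhere. Since $T_n$ has finite rank, $\|T_n\|<1$. So $Q$ is positive definite on $V_n$, with determinant $D=\det(I-T_n\chi)$.

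Let $m_k=\int_0^\infty\phi_k$. The duplication formula gives $\sqrt n\,m_{n-1}m_n=\frac12$, and Stirling's formula gives $m_n^2\sim\frac1{2\sqrt n}$. Put
\[
g_0=\phi_{n-1}/m_{n-1},\qquad g_1=\phi_n/m_n .
\]
The function $g_0$ is even and $g_1$ is odd. Finally, with $L_n=(I-T_n\chi)^{-1}$, define
\[
r=L_n[T_n(\cdot,a)],\qquad v_i=L_ng_i,\qquad\sigma=1-\Lambda(r),\qquad\theta=\frac{P_n(a)}{P_{n+1}(a)} .
\]

The reduction of a Pfaffian to a scalar determinant and a finite rank correction goes back to \cite{TW} and, for this ensemble, to \cite{RS}. The correction becomes much simpler if the sizes $n$ and $n+1$ are treated together.

\begin{lemma}\label{lem:exact}
For all odd $n$ and all $a\in\R$,
\begin{gather}
\Lambda(v_0)=\theta(1+\sigma),\qquad\theta\Lambda(v_1)=\sigma-1,\label{eq:ratio}\\
2\partial_a\log P_n=r(a)+\theta^{-1}v_0(a),\qquad2\partial_a\log P_{n+1}=r(a)+\theta v_1(a),\label{eq:logder}\\
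P_nP_{n+1}\int_\R\big(r+\theta^{-1}v_0\big)=D\,(1+\sigma).\label{eq:product}
\end{gather}
\end{lemma}

\begin{proof}
Write $\beta=\beta_a$, and let $\propto$ denote equality up to a non-zero factor depending only on $n$. For $f\in V_n$ and any $h$ we have $\langle f,T_nh\rangle=\int fh$. Hence
\begin{equation}\label{eq:Qrv}
Q(f,r)=f(a),\qquad Q(f,v_0)=\langle f,g_0\rangle,\qquad Q(f,v_1)=0\qquad(f\in V_n).
\end{equation}
Note also that $P_n,P_{n+1}>0$ and that
\begin{equation}\label{eq:dbeta}
\partial_a\beta(f,h)=\tfrac12\big(\Lambda(f)h(a)-f(a)\Lambda(h)\big).
\end{equation}

The form $\beta$ is non-degenerate on $V_{n+1}$, so there is $f_1\in V_{n+1}$ with $\beta(h,f_1)=\Lambda(h)$ for all $h\in V_{n+1}$. By (\ref{eq:dbeta}),
\[
\partial_a\log P_{n+1}=\tfrac12\Tr(\beta^{-1}\partial_a\beta)=\tfrac12f_1(a).
\]
Taking $h=f_1$ gives $\Lambda(f_1)=0$. Taking $h=f'$ with $f\in V_n$ and using (\ref{eq:betaQ}) then gives $Q(f,f_1)=f(a)$. By (\ref{eq:Qrv}), $f_1=r+c_1v_1$ for some number $c_1$.

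The signed Pfaffian minors of $\beta|_{V_n}$ form a null vector $v\in V_n$ of this restriction. Expanding the Pfaffians along their last columns gives $P_n\propto\Lambda(v)$ and $P_{n+1}\propto\beta(v,g_1)$. Put $f_0=2v/\Lambda(v)$. In the bordered Pfaffian, the variation (\ref{eq:dbeta}) can be removed by row and column operations with the border. So only the border contributes to the derivative, and
\[
\partial_a\log P_n=\tfrac12f_0(a).
\]
For $f\in V_{n-1}$ we have $\beta(f',f_0)=0$, that is, $Q(f,f_0)=f(a)$. Hence $f_0=r+c_0v_0$ for some $c_0$.

Next, by (\ref{eq:phi}), (\ref{eq:betaQ}) and (\ref{eq:Qrv}),
\[
\sqrt n\,m_n\,\beta(f_0,g_1)=\beta(\phi_{n-1}',f_0)=c_0/m_{n-1},
\]
so $\beta(f_0,g_1)=2c_0$. This has two consequences. Since $f_1-c_1g_1\in V_n$, we get $2=\Lambda(f_0)=\beta(f_0,f_1)=2c_0c_1$. We also get $c_0\propto1/\theta$. The condition $\Lambda(f_0)=2$ reads $c_0\Lambda(v_0)=1+\sigma$. As $a\to\infty$ we have $\theta\to1$, $\sigma\to1$ and $\Lambda(v_0)\to2$. So $c_0=1/\theta$ and $c_1=\theta$, which proves (\ref{eq:ratio}) and (\ref{eq:logder}).

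For (\ref{eq:product}) we compute $\det[\beta(\phi_j',\phi_k)]_{j,k<n}$ in two ways. By (\ref{eq:betaQ}) it equals $D(1-\frac12\Lambda(r))=\frac12D(1+\sigma)$. It is also the minor of $\beta|_{V_{n+1}}$ on the two hyperplanes $\{f:\int f=0\}$ and $V_n$. By Cramer's rule this minor is $\propto P_{n+1}^2\int f$, where $f\in V_{n+1}$ is determined by $\beta(f,V_n)=0$ and $\beta(f,g_1)=1$. We have just seen that $f=\theta f_0/2$. So the two sides of (\ref{eq:product}) are proportional, and both tend to $2$ as $a\to\infty$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec4}

Let $n$ be large and odd, let $M$ be either $\sqrt n$ or $\sqrt{n+1}$, and put
\[
\eps=1/M,\qquad t=a-M,\qquad u=a+M .
\]
We prove (\ref{eq:main}) for $N=n$ and $N=n+1$ together, with $M$ in place of $\sqrt N$. All constants are independent of $n$ and $a$.

\subsection{Comparison with killed random walks}

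Let $G$ be convolution with $g$, so that $K=G^2$. For an interval $A$ put
\[
T^A=G\ind_AG,\qquad L^A=\sum_{j\ge0}(T^A\chi)^j,\qquad r^A=L^A[T^A(\cdot,a)] .
\]
Kill the walk $B$ when it is outside $A$ at an odd time, or in $(-\infty,a]$ at a positive even time. Then $L^Af(x)$ is the expected sum of $f(B_{2j})$ over the even times before death, for $B_0=x$. For $B_0=a$, $\Lambda(r^A)$ is the probability of dying at an even time. These objects increase with $A$, and by symmetry of the kernels
\begin{equation}\label{eq:sym}
\int_a^\infty r^Af=L^Af(a)-f(a).
\end{equation}

We use the superscripts $0,+,-,\infty$ for $A=(-M,M)$, $(-\infty,M)$, $(-M,\infty)$, $\R$ respectively. Thus $T^+$ is the operator $T$ of Theorem \ref{thm:known} translated by $M$, and $T^\infty=K$. Put
\[
E^+=G\ind_{(M,\infty)}G=T^--T^0=K-T^+,\qquad E^-=G\ind_{(-\infty,-M)}G=T^+-T^0=K-T^- .
\]
We also need the functions
\begin{gather*}
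\gamma_\pm(x)=g(x\mp M),\qquad\omega_\pm(x)=e^{-|x\mp M|},\qquad\omega=\omega_++\omega_-,\\
\eta_\pm(x)=\min(1,e^{\pm x-M}),\qquad\eta_*(x)=\min(1,e^{a-x}).
\end{gather*}
Note that $\gamma_\pm\le C\omega_\pm\le C\eta_\pm$. The following three lemmas are proved in the Appendix.

\begin{lemma}\label{lem:walk}
\textup{(i)} $L^+\eta_++L^-\eta_-+L^\infty\eta_*\le C$ on $\R$. In particular $r^A\le C$ for every $A$.

\textup{(ii)} For $L=L^0$ with $b=\max(a,-M)$, and for $L=L^+$ with $b=a$,
\[
L\eta_+(x)\le C\,\frac{1+(x-b)_+}{1+(M-b)_+}.
\]
\end{lemma}

\begin{lemma}\label{lem:cycle}
We have $r^\infty(a)=2\kappa$ and $r^-(a)=2\kappa\,\pr[Y<u]$. The law of $Y$ is symmetric, and for $s\ge0$,
\[
\pr[Y>s]+p(s)+\big(1-p(-s)\big)\le Ce^{-s}.
\]
\end{lemma}

\begin{lemma}\label{lem:kernel}
For $i=0,1$ and all $x,y\in\R$,
\[
|g_i-\gamma_+-(-1)^i\gamma_-|\le C\eps\,\omega,\qquad|T_n(x,y)-T^0(x,y)|\le C\eps\,\omega(x)\omega(y).
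\]
If $y\ge0$, the second bound also holds with $T^+$ in place of $T^0$.
\end{lemma}

Take the superscript $A$ to be $+$ if $a\ge0$, and $0$ if $a<0$. Put $\Delta=T_n-T^A$ and $W=L^A\omega$. Lemma \ref{lem:walk}(i) gives $W\le C$; for $A=+$ use that $\omega_-\le\omega_+$ on $\R_+$. Hence
\begin{equation}\label{eq:W}
W\le\omega+C\,T^A\chi1,\qquad\Lambda(W)\le C,\qquad\int\omega W\le C .
\end{equation}
By Lemma \ref{lem:kernel}, $|L^A\Delta\chi f|\le C\eps\,W\int_a^\infty\omega|f|$. So the series $L_n=\sum_{j\ge0}(L^A\Delta\chi)^jL^A$ converges geometrically, and
\[
|L_nf-L^Af|\le C\eps\,W\int_a^\infty\omega\,L^A|f| .
\]
Apply this to $f=g_i$ and to $f=T^A(\cdot,a)+\Delta(\cdot,a)$, using (\ref{eq:sym}) in the second case. The result is
\begin{equation}\label{eq:pert}
\big|v_i-L^A\gamma_+-(-1)^iL^A\gamma_-\big|\le C\eps\,W,\qquad|r-r^A|\le C\eps\,W(a)\,W .
\end{equation}
In particular, $|v_i|\le CW\le C$.

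\subsection{Asymptotics for $a\ge0$}

Here $A=+$. Put $\ell=1+(-t)_+$. By Lemma \ref{lem:walk}(ii) and (\ref{eq:W}),
\[
W(a)\le C\min(\ell^{-1},e^{-t}),\qquad\int_\R W\le C\ell .
\]
We have $\partial_a\log D=r(a)$ and $\partial_t\log\det(I-T\chi_t)=r^+(a)$. By (\ref{eq:pert}) these differ by $O(\eps W(a)^2)$, and integration from $a$ to $\infty$ gives
\[
D=\det(I-T\chi_t)\,(1+O(\eps)).
\]

Since $\chi\gamma_-\le C\eps\,\omega$, we have $L^+\gamma_-=\gamma_-+O(\eps W)$. So (\ref{eq:pert}), (\ref{eq:W}) and (\ref{eq:known2}) yield
\[
\sigma=\Gamma_t+O(\eps),\qquad\Lambda(v_0)=1+\Gamma_t+O(\eps),
\]
and then $\theta=1+O(\eps)$ by (\ref{eq:ratio}). Formula (\ref{eq:product}) becomes
\begin{equation}\label{eq:right0}
P_nP_{n+1}\big(X(t)+O(\eps\ell)\big)=\det(I-T\chi_t)\,(1+\Gamma_t)\,(1+O(\eps)),
\end{equation}
where $X(t)=1+\int_\R(r^++L^+\gamma_+)$ depends only on $t$.

To identify $X$, fix $t$ and let $n\to\infty$. By Theorem \ref{thm:known}, $X(t)=(1+\Gamma_t)/\Gamma_t$. Now $\Gamma_t=1-\Lambda(r^+)$ is the probability of dying at an odd time, so
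\[
\Gamma_t=L^+[G\ind_{(M,\infty)}](a)\le CL^+\eta_+(a)\le C/\ell .
\]
Thus $X(t)\ge\ell/C$, and (\ref{eq:right0}) gives $P_nP_{n+1}=F(t)^2(1+O(\eps))$. As $\theta=1+O(\eps)$,
\begin{equation}\label{eq:right}
P_n(a)=F(t)(1+O(\eps)),\qquad P_{n+1}(a)=F(t)(1+O(\eps)).
\end{equation}
Here $u\ge M$, so $\E(Y-u)_+$ and $p(u)$ are $O(e^{-M})$ by Lemma \ref{lem:cycle}. Formula (\ref{eq:main}) is proved for $a\ge0$.

We record one more consequence. By (\ref{eq:logder}) and (\ref{eq:pert}), $2\partial_a\log P_{n+1}=r^+(a)+L^+\gamma_+(a)+O(\eps)$. Integrating over a fixed interval of values of $t$ and letting $n\to\infty$, we recover the identity
\begin{equation}\label{eq:Fr}
2(\log F)'(t)=r^+(a)+L^+\gamma_+(a).
\end{equation}
Both sides depend only on $t$, so it holds for negative $a$ as well.

\subsection{Asymptotics for $a<0$}

Here $A=0$. We will determine the ratio $\theta$ and the sum $P_n^2+P_{n+1}^2$ separately. By Lemma \ref{lem:walk}(ii),
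\begin{equation}\label{eq:far}
L^0\eta_+(x)\le L^+\eta_+(x)\le C\eps\,(1+(x-a)_+),\qquad L^0\eta_+(x)\le C\eps\,(1+(x+M)_+).
\end{equation}
Inserting these bounds into $L^0\eta_+=\eta_++T^0\chi L^0\eta_+$ gives
\begin{equation}\label{eq:far2}
\Lambda(L^0\eta_+)\le C\eps,\qquad L^0\eta_+(a)\le C\eps\,e^{\min(u,0)} .
\end{equation}

Decomposing paths at their first visit to $(M,\infty)$ at an odd time, we get
\[
L^--L^0=L^0E^+\chi L^-,\qquad r^--r^0=L^0\big[E^+(\cdot,a)+E^+\chi r^-\big].
\]
The same holds with $(\infty,+)$ in place of $(-,0)$. Both $E^+1$ and $E^+(\cdot,a)$ are at most $C\eta_+$. So for $f\ge0$,
\begin{equation}\label{eq:res}
0\le L^-f-L^0f\le C\|\chi L^-f\|_\infty L^0\eta_+,\quad\
0\le r^--r^0\le CL^0\eta_+,\quad\
0\le r^\infty-r^+\le CL^+\eta_+ .
\end{equation}

\paragraph{The ratio.}
By definition, $p(u)=1-\Lambda(r^-)$. Put $w(u)=\Lambda(L^-\gamma_-)$, which is non-negative and depends only on $u$. From (\ref{eq:pert}), (\ref{eq:W}), (\ref{eq:far2}) and (\ref{eq:res}),
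\begin{equation}\label{eq:sigma}
\sigma=p(u)+O(\eps),\qquad\Lambda(v_i)=(-1)^iw(u)+O(\eps).
\end{equation}
By (\ref{eq:ratio}), $\Lambda(v_0)\Lambda(v_1)=\sigma^2-1$. Letting $n\to\infty$ with $u$ fixed shows that $w^2=1-p^2$. The first identity in (\ref{eq:ratio}) then gives
\begin{equation}\label{eq:theta}
\theta=\sqrt{\frac{1-p(u)}{1+p(u)}}+O(\eps).
\end{equation}

\paragraph{The sum of squares.}
We claim that
\begin{equation}\label{eq:claim}
\partial_a\log(P_n^2+P_{n+1}^2)=r^-(a)+O\big(\eps e^{-|u|}+\eps^2\ind_{u\ge0}\big).
\end{equation}
By (\ref{eq:logder}) and (\ref{eq:pert}), the left hand side equals
\begin{equation}\label{eq:lhs}
r(a)+\frac{\theta}{1+\theta^2}\big(v_0(a)+v_1(a)\big)=r^0(a)+\frac{2\theta}{1+\theta^2}L^0\gamma_+(a)+O(\eps W(a)).
\end{equation}
If $u\le0$, then $W(a)\le Ce^u$ by (\ref{eq:W}). Also $L^0\gamma_+(a)$ and $r^-(a)-r^0(a)$ are $O(\eps e^u)$ by (\ref{eq:far2}) and (\ref{eq:res}). This proves the claim for $u\le0$.

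Now let $0\le u\le M$. For $x,y\ge a$ we have $\omega_-(x)=e^{-u}\eta_*(x)$ and $E^-(x,y)\le C\omega_-(x)\omega_-(y)$. By Lemma \ref{lem:walk}(i),
\begin{equation}\label{eq:omega}
L^0\omega_-\le L^-\omega_-\le Ce^{-u}\quad\text{on }[a,\infty).
\end{equation}
In particular $W(a)\le C(e^{-u}+\eps)$, so the error in (\ref{eq:lhs}) is admissible.

Consider the second term in (\ref{eq:lhs}). By (\ref{eq:far}) and (\ref{eq:omega}),
\[
L^+\gamma_+(a)-L^0\gamma_+(a)=L^0E^-\chi L^+\gamma_+(a)=O(\eps e^{-u}),\qquad L^+\gamma_+(a)=O(\eps).
\]
By (\ref{eq:theta}) and Lemma \ref{lem:cycle}, $2\theta/(1+\theta^2)=1+O(e^{-u}+\eps)$. So the second term is $L^+\gamma_+(a)+O(\eps e^{-u}+\eps^2)$.

For the first term, decompose paths at their first visit to $(-\infty,-M)$ at an odd time:
\[
r^\infty-r^-=L^-f^\infty,\qquad r^+-r^0=L^0f^+,\qquad\text{where }f^A=E^-(\cdot,a)+E^-\chi r^A .
\]
On $[a,\infty)$ we have $0\le f^\infty\le C\omega_-$. By (\ref{eq:res}) and (\ref{eq:far}), also $0\le f^\infty-f^+\le C\eps\,\omega_-$ there. Hence, by (\ref{eq:res}), (\ref{eq:far2}) and (\ref{eq:omega}),
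\[
(r^\infty-r^--r^++r^0)(a)=(L^--L^0)f^\infty(a)+L^0(f^\infty-f^+)(a)=O(\eps e^{-u}).
\]
Since $r^\infty(a)=2\kappa$, expression (\ref{eq:lhs}) equals
\[
r^-(a)+\big[r^+(a)+L^+\gamma_+(a)-2\kappa\big]+O(\eps e^{-u}+\eps^2).
\]
As $t\le-M$, the square bracket is $O(e^{-M})$ by (\ref{eq:Fr}) and (\ref{eq:Fder}). The claim (\ref{eq:claim}) is proved.

Integrate (\ref{eq:claim}) from $a$ to $0$. The total error is $O(\eps)$, uniformly in $a$. Using (\ref{eq:right}) at $a=0$, Lemma \ref{lem:cycle} and (\ref{eq:Fder}), we find
\begin{align*}
P_n^2+P_{n+1}^2&=2F(-M)^2\exp\Big(-2\kappa\int_u^M\pr[Y<s]\,ds+O(\eps)\Big)\\
&=2F(t)^2e^{2\kappa\E(Y-u)_+}(1+O(\eps)).
\end{align*}
By (\ref{eq:theta}), $2/(1+\theta^2)=(1+p(u))(1+O(\eps))$. This gives (\ref{eq:main}) for $P_{n+1}$. Multiplying by $\theta$ gives it for $P_n$. Formula (\ref{eq:main}) is proved.

\subsection{Beyond the left edge: the proof of (\ref{eq:odd}) and Corollary \ref{cor}}

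Let $u\le-1$. Since $Y$ is symmetric, $u+\E(Y-u)_+=\E(Y+u)_+=O(e^u)$. Also $p(u)=1-O(e^u)$. So (\ref{eq:main}) and (\ref{eq:first}) give
\begin{equation}\label{eq:beyond}
P_{n+1}(a)=\sqrt2\,e^{C_e-2\kappa M}\big(1+O(e^u+\eps)\big).
\end{equation}
Letting $a\to-\infty$ proves the second statement of Corollary \ref{cor}. The first follows at once from (\ref{eq:main}), (\ref{eq:first}) and Lemma \ref{lem:cycle}.

By (\ref{eq:ratio}), $P_n=P_{n+1}\Lambda(v_0)/(1+\sigma)$, and by (\ref{eq:sigma}), $1+\sigma=2+O(e^u+\eps)$. It remains to estimate $\Lambda(v_0)$. Since $|v_0|\le C$,
\[
|v_0(x)-g_0(x)|=|T_n\chi v_0(x)|\le C\sum_{k<n}m_k|\phi_k(x)|,\qquad
m_k|\phi_k(x)|=\frac{|x|^ke^{-x^2/2}}{2^{k/2+1}\Gamma(k/2+1)} .
\]
Let $x\le a$. The ratio of the terms with indices $k-2$ and $k$ is $k/x^2\le M^2/x^2$. The last two terms are at most $Cm_{n-1}^2g_0(x)\le C\eps g_0(x)$. Therefore
\[
|v_0(x)-g_0(x)|\le C\eps\,g_0(x)\frac{x^2}{x^2-M^2}\le C\big(\eps+|u|^{-1}\big)g_0(x).
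\]
On $\R_+$, $g_0$ is the density of the norm of a standard Gaussian vector $\xi$ in $\R^n$. Hence
\[
\Lambda(v_0)=\pr\big[\|\xi\|>|a|\big]\big(1+O(\eps+|u|^{-1})\big).
\]
Together with (\ref{eq:beyond}) this gives (\ref{eq:odd}). Theorem \ref{thm:main} is proved.

\appendix
\section{The proof of technical lemmas}

\subsection{Lemma \ref{lem:march}}

The operator $\Hk=\Hk_t[h]$ is self-adjoint and trace class. By Plancherel's theorem $\|\Hk f\|<\|f\|$ for $f\ne0$, so $\|\Hk\|<1$. Write $\Phi(k)=1+\int_0^\infty f(x)e^{ikx}dx$. The condition on $\Phi$ says that
\[
f(x)=h(x+t)+\int_0^\infty h(x+y+t)f(y)\,dy\qquad(x>0).
\]
This equation has a unique solution in $L^2(0,\infty)$. Its right hand side extends $f$ to a Schwartz function on $\R$, and $\Psi(k)=1-\int_0^\infty f(-x)e^{ikx}dx$. Integration by parts gives $\Phi(k)=1+if(0)/k+O(k^{-2})$.

The remaining step is a standard trace identity, compare \cite{FS}. The kernel of $\partial_t\Hk$ equals both $\partial_x\Hk(x,y)$ and $\partial_y\Hk(x,y)$. Integrating $\frac{d}{dx}\Hk^j(x,x)$ over $\R_+$ therefore gives $2\Tr(\Hk^{j-1}\partial_t\Hk)=-\Hk^j(0,0)$. Summing over $j\ge1$, we obtain
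\[
2\partial_t\log\det(I-\Hk)=\sum_{j\ge1}\Hk^j(0,0)=f(0).
\]

\subsection{Lemma \ref{lem:walk}}

(i) Let $(S,\eta)$ be one of $(T^+,\eta_+^{1/2})$, $(T^-,\eta_-^{1/2})$ and $(K\chi,\eta_*^{1/2})$. We prove the stronger bound
\begin{equation}\label{eq:half}
\sum_{j\ge0}S^j\eta\le C .
\end{equation}
In each case $S$ kills the walk on a half-line, and $\eta=e^{-d/2}$, where $d$ is the distance to that half-line. By Fatou's lemma, $\liminf_{d\to\infty}S\eta/\eta\ge e^{1/8}$. So there are $d_0,\delta>0$ such that $S\eta\ge(1+\delta)\eta$ when $d\ge d_0$. When $d\le d_0$, the killing probability $1-S1$ is bounded below. Hence, for a large constant $C_1$, the positive function $h=C_1-\eta$ satisfies
\[
h-Sh=C_1(1-S1)+S\eta-\eta\ge\delta\eta\qquad\text{on }\R .
\]
Iterating gives (\ref{eq:half}). The bound on $r^A$ follows because $T^A(\cdot,a)\le C\eta_*$.

(ii) By (i) we may assume $M-b\ge2$. Let $S=T^0\chi$ or $S=T^+\chi$, as appropriate. Put $\rho(x)=(x-b)_+$ and $\eta(x)=\min(1,e^{b-x})$. Then $\eta$ is $\eta_*$ or $\eta_-$, and $L\eta\le C$ by (i). Also $S\rho\le K\rho\le\rho+C_2\eta$. So $h=\rho+C_2L\eta$ satisfies $Sh\le h$ and $\rho\le h\le\rho+C$.

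Let $z=(b+M)/2$. By optional stopping, the killed walk started at $x$ reaches $[z,\infty)$ at an even time with probability at most $h(x)/(z-b)$. The strong Markov property and (i) give
\[
L[\eta_+\ind_{[z,\infty)}](x)\le Ch(x)/(z-b).
\]
On $(-\infty,z)$ we have $\eta_+\le e^{-(M-b)/4}\eta_+^{1/2}$. By (\ref{eq:half}) this part contributes $O(e^{-(M-b)/4})$, which completes the proof.

\subsection{Lemma \ref{lem:cycle}}

We use cyclic shifts, as in \cite{PTZ,FTZ1}. The density of $B_{2m}-B_0$ at zero is $(2\pi m)^{-1/2}$. Condition on $B_{2m}=B_0=a$. The walk survives up to time $2m-1$, with $A=(-M,\infty)$, exactly when its minimum over even times is attained at time $0$ and $Y<u$.

Cyclic shifts of the increments by an even number of steps preserve both the law of the bridge and the value of $Y$. Almost surely exactly one of these $m$ shifts moves the even-time minimum to time $0$. Hence
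\[
r^-(a)=\sum_{m\ge1}\frac1{m\sqrt{2\pi m}}\,\pr[Y<u\mid m]=2\kappa\,\pr[Y<u].
\]
Without the condition on $Y$ the same computation gives $r^\infty(a)=2\kappa$. A shift by one step replaces $Y$ by $-Y$, so $Y$ is symmetric.

If $u\le0$, the first step survives with probability at most $Ce^u$. So $1-p(u)\le Ce^u$, and
\[
r^-(a)=T^-(a,a)+T^-\chi r^-(a)\le Ce^u .
\]
This bounds $\pr[Y<u]$, and by symmetry the upper tail of $Y$. If $u\ge0$, then $G\ind_{(-\infty,-M)}\le Ce^{-u}\eta_*$ on $[a,\infty)$. Therefore $p(u)=L^-[G\ind_{(-\infty,-M)}](a)\le Ce^{-u}$ by Lemma \ref{lem:walk}(i).

\subsection{Lemma \ref{lem:kernel}}

Stirling's formula gives $g_i(M+X)=g(X)(1+O(\eps(1+|X|^3)))$ for $|X|\le M^{1/3}$. Since $(\log g_i)''\le-1$ on $\R_+$, we also have $g_i(M+X)\le Ce^{-X^2/4}$ for all $X\ge-M$. Hence
\begin{equation}\label{eq:chi}
|g_i-\gamma_+|+\gamma_-\le C\eps\,\omega_+^2\qquad\text{on }[0,\infty).
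\end{equation}
The first claim follows by parity.

If $y\le0$ and $z\ge M$, then $(y-z)^2\ge(|y|+M)^2+(z-M)^2$. Thus, for all $x$,
\begin{equation}\label{eq:Eplus}
E^+(x,y)\le Ce^{-(|y|+M)^2}e^{-(x-M)^2/2}\le C\eps\,\omega(x)\omega(y)\qquad(y\le0).
\end{equation}
By reflection, the same bound holds for $E^-=T^+-T^0$ when $y\ge0$. So it is enough to estimate $\Delta=T_n-T^0$.

Suppose $xy\le0$. Taylor's formula for $e^{xy}$ gives
\[
|T_n(x,y)-K(x,y)|\le|\phi_n(x)\phi_n(y)|=m_n^2|g_1(x)g_1(y)|\le C\eps\,\omega(x)\omega(y).
\]
The difference $K-T^0=E^++E^-$ is controlled by (\ref{eq:Eplus}) and its reflection, since $E^\pm$ are symmetric kernels.

By reflection it remains to treat $x,y\ge0$. From (\ref{eq:phi}) and the definition of $T^0$,
\[
(\partial_x+\partial_y)T_n=-\tfrac12(g_0\otimes g_1+g_1\otimes g_0),\qquad
(\partial_x+\partial_y)T^0=-\gamma_+\otimes\gamma_++\gamma_-\otimes\gamma_- .
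\]
So (\ref{eq:chi}) gives $|(\partial_x+\partial_y)\Delta|\le C\eps\,\omega_+(x)^2\omega_+(y)^2$ in the positive quadrant.

Put $X_1=x-M$ and $X_2=y-M$. If $X_1+X_2\ge0$, integrate along the ray $(x+s,y+s)$, $s\ge0$, on which $\Delta\to0$. The required bound follows from
\[
2|X_1+s|+2|X_2+s|\ge(X_1+X_2+2s)+|X_1-X_2|\ge2s+|X_1|+|X_2| .
\]
If $X_1+X_2<0$, integrate in the opposite direction, up to the boundary of the quadrant. The integral is bounded in the same way. On the boundary $T_n=K$, so $|\Delta|\le e^{-M^2}$ there. This is at most $C\eps\,\omega(x)\omega(y)$, because $x,y\in[0,2M]$. Lemma \ref{lem:kernel} is proved.

\end{document}
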